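\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GSO}{\operatorname{GSO}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\FJ}{\operatorname{FJ}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\one}{\mathbf{1}}

\title{Big Theta Lifts for $\GSp(4)$ and for Symplectic-Orthogonal Dual Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the big theta lift of every irreducible representation, and all higher Ext groups, for the correspondences from $\GSO_{2,2}$ to $\GSp_4$ and from $\GSp_4$ to $\GSO_{3,3}$ over a $p$-adic field. The answer comes from theorems in arbitrary rank. A big theta lift to the larger member of a symplectic-orthogonal pair is irreducible or zero when the standard $L$-function is holomorphic at one point. We find the exact range in which the Weil representation is projective, and prove the converse of this criterion in that range.
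\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a non-archimedean local field of characteristic zero. In \cite{GT}, Gan and Takeda computed the theta correspondences
\[ \GSO_{4,0} \longrightarrow \GSp_4, \qquad \GSO_{2,2} \longrightarrow \GSp_4 \longrightarrow \GSO_{3,3}. \]
Their main theorem describes the small theta lift $\theta(\pi)$, which is the irreducible quotient of the big theta lift $\Theta(\pi)$. See-saw identities and period computations, however, involve $\Theta(\pi)$. For $\GSO_{4,0}$ the two agree \cite[Thm. 8.1]{GT}. Here is the answer in the other two cases, with $\Omega$ the induced Weil representation of \cite[\S 2]{GT}.

\begin{Thm} \label{T:GSp4}
Let $\pi$ be an irreducible representation of $\GSp_4(F)$ (resp. $\GSO_{2,2}(F)$), and let $\Theta(\pi)$ be its big theta lift to $\GSO_{3,3}(F)$ (resp. $\GSp_4(F)$).

\noindent (i) $\Theta(\pi) = \theta(\pi)$ if and only if $L(s,\pi,std)$ is holomorphic at $s=1$.

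\noindent (ii) The remaining $\pi$, and the modules $\Theta(\pi)$, are those of Table 1 (resp. Table 2) in Section \ref{S:tables}.

\noindent (iii) $\Omega$ is projective as a representation of $\GSp_4(F)$ in the first case. In the second, $\Ext^i(\Omega,\pi) = 0$ for $i>0$, except when $i=1$ and $\pi$ is a character of the similitude factor.
\end{Thm}

Most of this is a special case of results in arbitrary rank. Let $W$ and $V$ have even dimensions $n$ and $m$, one space being symplectic and the other quadratic, and let $r$ be the Witt index of $V$. Put
\[ s_0 = s_0(W,V) = \begin{cases} (m-n)/2 & \text{if $W$ is symplectic;} \\ (m-n)/2+1 & \text{if $W$ is quadratic.} \end{cases} \]
The isometry group $G(W)$ is the smaller member of the dual pair when $s_0 \geq 1$. We prove the following for irreducible representations $\pi$ of $G(W)$.
\begin{itemize}
\item If $s_0 \geq 1$ and the standard $L$-function of $\pi$ is holomorphic at $s_0$, then $\Theta(\pi)$ is irreducible or zero, and the higher Ext groups vanish (Thm. \ref{T:hol}).
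\item For isotropic $W$, the Weil representation is projective over $G(W)$ if and only if $r \geq n-1$ (Thm. \ref{T:proj}).
\item If $s_0 \geq 1$ and $r \geq n-1$, a pole at $s_0$ forces $\Theta(\pi)$ to be reducible (Thm. \ref{T:pole}), and a character formula gives the constituents of every $\Theta(\pi)$ (Cor. \ref{C:char}).
\end{itemize}
The pair $(\Sp_4,\OO_{3,3})$ lies just inside the range $r \geq n-1$, and $(\OO_{2,2},\Sp_4)$ lies just outside it. One might expect Thm. \ref{T:GSp4}(i) to hold in all ranks. We show that it fails for $(\OO_{4,4},\Sp_8)$. When there is a pole and $r \leq n-2$, we obtain in general only an Euler characteristic, and the determination of $\Theta(\pi)$ remains open.

\vskip 5pt
Small theta lifts are known in all ranks, by Atobe-Gan \cite{AG} and Baki\'c-Hanzer \cite{BH}. For big theta lifts, Hanzer \cite{H1,H2} has settled the tempered case. In particular, the irreducibility in Thm. \ref{T:hol} is hers for tempered $\pi$, although we do not use her result. Chen and Zou \cite{CZ} proved Ext-vanishing, and irreducibility for $s_0 \neq 2$, when the characters $\chi_V|-|^{\pm s_0}$ are absent from the cuspidal support of $\pi$. This is a stronger hypothesis than ours, but they also treat other type I pairs and $s_0 \leq 0$. For work in the stable range $r \geq n$, see \cite{CZ,LP}.

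For pairs of general linear groups, the analogs of Thms. \ref{T:hol} and \ref{T:proj} are due to Chen-Li-Long-Tang-Zou \cite{CLLTZ}, following Fang-Sun-Xue \cite{FSX}. Our counterexample has an analog in Wu's computation for Speh representations \cite{W}.

The homological point of view is that of Adams-Prasad-Savin \cite{APS}. From \cite{CZ} we take the descending induction on the degree, and the idea of proving irreducibility by placing $\Theta(\pi)$ between two induced representations. The passage from Ext-vanishing to projectivity follows \cite{CLLTZ}. To these we add a description of holomorphy by an inequality on Jacquet modules, a comparison of two expressions for the Jacquet modules of the first derived lift, and a Fourier-Jacobi argument for reducibility.

\section{\bf Representations of Classical Groups} \label{S:reps}

\subsection{\bf Notation.}
Put $G = G(W)$, $H = G(V)$ and $\nu = |\det|$. Let $W_k$ be obtained from $W$ by removing $k$ hyperbolic planes, and let $Q_k \subset G$ be the standard parabolic subgroup with Levi factor $\GL_k \times G(W_k)$. Define $V_k$ and $P_k \subset H$ likewise. Terms involving a space which does not exist are zero. Note that
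\[ s_0(W_j,V_k) = s_0+j-k \quad \text{and} \quad s_0(V,W) = 1-s_0. \]
We count $\GL_1$ as a proper Levi subgroup of $\OO_{1,1}$, so that $\OO_{1,1}$ has no supercuspidal or discrete series representations.

Let $\chi_V$ be the discriminant character of $V$, taken to be trivial if $V$ is symplectic. On $G$, we write $\rho \rtimes X$ for the normalized induction of $\rho\chi_V \boxtimes X$, and we remove the same twist from normalized Jacquet modules. On $H$ we use $\chi_W$ instead. The results of this section apply to both groups.

The MVW involution $X \mapsto X^c$ is exact and covariant. It satisfies $(\rho \rtimes X)^c \cong \rho \rtimes X^c$, and $\pi^c \cong \pi^{\vee}$ for irreducible $\pi$. Hence, for irreducible $\rho$, $\pi$ and $\pi_0$, we have $\pi \hookrightarrow \rho \rtimes \pi_0$ if and only if $\rho^{\vee} \rtimes \pi_0 \twoheadrightarrow \pi$.

A {\em segment} $\delta = [\rho\nu^a,\rho\nu^b]$, with $\rho$ supercuspidal, is the essentially discrete series submodule of $\rho\nu^a \times \rho\nu^{a-1} \times \dots \times \rho\nu^b$. It {\em begins} at $\rho\nu^a$ and {\em ends} at $\rho\nu^b$. Let $e(\delta)$ be the real number for which $\delta\nu^{-e(\delta)}$ is unitary. Each irreducible $\pi$ is the Langlands quotient $J(\delta_1,\dots,\delta_t;\tau)$ of a standard module
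\begin{equation} \label{E:std}
\Delta = \delta_1 \times \dots \times \delta_t \rtimes \tau, \qquad e(\delta_1) \geq \dots \geq e(\delta_t) > 0, \quad \tau \text{ tempered}.
\end{equation}
Its standard $L$-function, twisted by $\chi_V$, is
\[ L(s,\pi) = L(s,\tau) \prod_j L(s,\delta_j) L(s,\delta_j^{\vee}), \]
where $L(s,\tau)$ is holomorphic for $\operatorname{Re}(s)>0$. Thus $L(s,\pi)$ has a pole at an integer $s \geq 1$ exactly when some $\delta_j$ ends at $\nu^s$. We use nothing else about $L$-functions.

\subsection{\bf Words.}
Let $X$ have finite length. A {\em word} of $X$ is a sequence $(\rho_1,\dots,\rho_j)$ of supercuspidal representations such that some $\rho_1 \boxtimes \dots \boxtimes \rho_j \boxtimes \pi_0$ is a constituent of a standard Jacquet module of $X$. We call $\pi_0$ a {\em tail} of the word and $\rho_1$ a {\em first letter} of $X$. The same terms apply to $\GL_k$. We use three standard facts.
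\begin{itemize}
\item If $\rho$ is a first letter of an irreducible $\pi$, then $\pi \hookrightarrow \rho \rtimes \pi_0$ with $\pi_0$ irreducible.
\item Adjacent letters $\rho,\rho'$ of a word may be interchanged if $\rho \times \rho'$ is irreducible.
\item For a segment $\delta$, each word of $\delta \rtimes X$ is a shuffle of a word of $X$, an initial part of $\delta$ and an initial part of $\delta^{\vee}$. This is the geometric lemma.
\end{itemize}

For an integer $s \geq 1$, call $X$ {\em $s$-regular} if $\nu^{-s}$ occurs at most as often as $\nu^{1-s}$ in every word of $X$. This property passes to subquotients and extensions.

\begin{Lem} \label{L:reg}
(i) Tempered representations are $s$-regular.

\noindent (ii) If $X$ is $s$-regular and neither $\delta$ nor $\delta^{\vee}$ begins at $\nu^{-s}$, then $\delta \rtimes X$ is $s$-regular.

\noindent (iii) An irreducible $\pi$ is $s$-regular if and only if its $L$-function is holomorphic at $s$. If it is not $s$-regular, it has a first letter $\nu^{-x}$ with $x \geq s$.
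\end{Lem}

\begin{proof}
An initial part of a segment which contains $\nu^{-s}$, but does not begin there, also contains $\nu^{1-s}$. This proves (ii).

For (i), let $\lambda \boxtimes \pi_0$ be a constituent of the Jacquet module of a tempered representation along $Q_k$. Embed $\lambda$ in a product of segments. We may put first the segments made of integral powers of $\nu$, in increasing order of their beginnings. By Casselman's criterion, the first of them, and so each of them, begins at some $\nu^a$ with $a \geq 0$. So the inequality holds for the cuspidal support of $\lambda$, as required.

For (iii), if no $\delta_j$ ends at $\nu^s$, then $\Delta$ is $s$-regular by (i) and (ii). Otherwise, reorder the factors in $\pi \hookrightarrow \delta_1^{\vee} \times \dots \times \delta_t^{\vee} \rtimes \tau$ in the same way; this interchanges only unlinked segments. The segments beginning at some $\nu^{-x}$ with $x \geq s$ then form a word of $\pi$ which contains $\nu^{-s}$ and not $\nu^{1-s}$.
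\end{proof}

For a supercuspidal $\rho$ of $\GL_k$, let $D_{\rho}X$ be the summand of the Jacquet module $R_{Q_k}(X)$ whose constituents have the form $\rho \boxtimes \pi_0$. When $k=1$, we view it as a representation of $G(W_1)$.

\begin{Lem} \label{L:socle}
Let $\sigma$ be irreducible.

\noindent (i) Let $\rho$ be a non-unitary character, and let $k$ be maximal with $D_{\rho}^k\sigma \neq 0$. Then $D_{\rho}^k\sigma$ has length $k!$, all its constituents are isomorphic to one $\sigma_1$, and $\sigma$ is the socle of $\rho^{\times k} \rtimes \sigma_1$.

\noindent (ii) Let $\delta$ be a non-unitary supercuspidal representation, or a segment with $e(\delta)<0$. Then the socle of $\delta \rtimes \sigma$ is irreducible and has multiplicity one. Consequently, a nonzero submodule of $\delta \rtimes \sigma$ which is also a quotient of $\delta^{\vee} \rtimes \sigma$ is irreducible.
\end{Lem}

\begin{proof}
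Part (i) and the supercuspidal case of (ii) are the basic properties of derivatives; see \cite[Lemma 3.1.3]{J} and \cite[\S 3]{AM}.

Let $e(\delta)<0$. Write $\sigma \hookrightarrow \mu \rtimes \tau$, where $\tau$ is tempered and $\mu$ is an irreducible submodule of a product of segments with negative exponents. By \cite{LM}, the product $\Lambda = \delta \times \mu$ of a segment and an irreducible representation has an irreducible socle, of multiplicity one. In a word of $\Lambda$ of full length, every nonempty final part has negative total exponent. In a word of $\tau$, the total exponent is non-negative. By the geometric lemma, the part of the Jacquet module of $\Lambda \rtimes \tau$ with the same central exponent as $\Lambda$ is therefore exactly $\Lambda \boxtimes \tau$. By Frobenius reciprocity, every nonzero submodule of $\Lambda \rtimes \tau$ has $\operatorname{soc}(\Lambda) \boxtimes \tau$ in its Jacquet module. This constituent occurs only once, so the first claim follows.

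By the MVW involution, the socle of $\delta \rtimes \sigma$ is the unique irreducible quotient of $\delta^{\vee} \rtimes \sigma$. This gives the last claim.
\end{proof}

\section{\bf Derived Theta Lifts} \label{S:derived}

Let $\omega = \omega_{W,V}$ be the Weil representation of $G \times H$. For a smooth representation $X$ of $G$, put
\[ \Theta_i(X) = \Theta_i^{W,V}(X) = H_i(G, \omega \otimes X^c). \]
For irreducible $\pi$, we have $\Theta_0(\pi) = \Theta(\pi)$, and $\Ext^i_G(\omega,\pi)$ is the linear dual of $\Theta_i(\pi)$. The functors $\Theta_i$ vanish for $i$ greater than the split rank of $G$. They vanish on supercuspidal representations for $i>0$. We recall three known results.
\begin{itemize}
\item[(T1)] $\Theta(\pi)$ has finite length and, if nonzero, a unique irreducible quotient. It is irreducible or zero if $\pi$ is supercuspidal \cite{K1,K2,GT2}.
\item[(T2)] If $r \geq n$, then $\Theta(\pi) \neq 0$ for every irreducible $\pi$ \cite{K2}.
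\item[(T3)] If $s_0 \geq 1$ and $\tau$ is tempered, then $\theta(\tau)$ is unitary or zero. This is \cite[Prop. 11.5]{GQT} combined with \cite[Cor. 3.4]{Li} and \cite[Thm. A.5]{HLS}; see \cite[\S 6]{CZ}.
\end{itemize}

\subsection{\bf Jacquet modules.}
By Kudla \cite{K1} (see also \cite[Appendix]{GT}), $R_{Q_k}(\omega)$ has a filtration with quotients
\[ J^a = \Ind \left( \nu^{s_0+(k-a-1)/2} \otimes S(\GL_a) \otimes \omega_{W_k,V_a} \right), \qquad 0 \leq a \leq \min(k,r), \]
with $J^0$ at the top. Here the character is one of $\GL_{k-a}$, and $S(\GL_a)$ is the regular representation. The induction is from $\GL_{k-a} \times \GL_a$ to $\GL_k$ and from $P_a$ to $H$. The filtration of $R_{P_k}(\omega)$ is obtained by exchanging $W$ and $V$.

We combine this with two facts. For a parabolic subgroup $Q$ with Levi factor $M$,
\[ H_i(G, Y \otimes \Ind_Q^G \Sigma) \cong H_i(M, R_Q(Y) \otimes \Sigma). \]
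Also, $S(\GL_a)$ is projective over $\GL_a$, and $(S(\GL_a) \otimes \rho)_{\GL_a} \cong \rho$.

\begin{Prop} \label{P:ind}
(i) Let $\rho$ be a finite length representation of $\GL_k$, none of whose words is a rearrangement of $(\nu^{-s_0},\nu^{-s_0-1},\dots,\nu^{1-s_0-j})$ with $j \geq 1$. For a segment, this means that it does not begin at $\nu^{-s_0}$. Then
\[ \Theta_i(\rho \rtimes X) \cong \rho \rtimes \Theta_i^{W_k,V_k}(X). \]
(ii) For $\rho = \nu^{-s_0}$ on $\GL_1$, there is a long exact sequence
\[ \dots \to \rho \rtimes \Theta_i^{W_1,V_1}(X) \to \Theta_i(\rho \rtimes X) \to \Theta_i^{W_1,V}(X) \oplus \Theta_{i-1}^{W_1,V}(X) \to \cdots. \]
\end{Prop}

\begin{proof}
The piece $J^k$ contributes $\rho \rtimes \Theta_i^{W_k,V_k}(X)$. A piece $J^a$ with $j = k-a>0$ involves the homology of $\GL_j$ with coefficients in $\nu^{s_0+(j-1)/2}$ tensored with a Jacquet module of $\rho$. In (i) this vanishes, because no constituent of the coefficients has the cuspidal support of the trivial representation. In (ii), use the K\"unneth formula and the fact that $H_i(\GL_1,\mathbb{C})$ is $\mathbb{C}$ for $i=0,1$ and zero otherwise.
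\end{proof}

Embed an irreducible non-supercuspidal representation in some $\rho \rtimes \pi_0$ with $\rho$ supercuspidal. Induction on $n$ and descending induction on $i$ then show that $\Theta_i$ preserves finite length.

\begin{Prop} \label{P:jac}
Let $X$ have finite length and let $\rho$ be a supercuspidal representation of $\GL_k$. If $\rho \neq \nu^{1-s_0}$, then $D_{\rho}\Theta_i(X) \cong \Theta_i^{W_k,V_k}(D_{\rho}X)$. If $\rho = \nu^{1-s_0}$, there is an exact sequence
\[ \Theta_i^{W_1,V_1}(D_{\rho}X) \longrightarrow D_{\rho}\Theta_i(X) \longrightarrow \Theta_i^{W,V_1}(X), \]
whose last map is onto for $i=0$.
\end{Prop}

\begin{proof}
Use the filtration of $R_{P_k}(\omega)$. The bottom piece gives $\Theta_i^{W_k,V_k}(D_{\rho}X)$. For $k \geq 2$, the other pieces have no supercuspidal part for $\GL_k$. For $k=1$, the other piece is $\nu^{1-s_0} \boxtimes \omega_{W,V_1}$.
\end{proof}

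Iterating this, we obtain:

\begin{Cor} \label{C:shuffle}
Every word of $\Theta_i(X)$ is a shuffle of a word $u$ of $X$ with
\[ (\nu^{1-s_0},\nu^{2-s_0},\dots,\nu^{j-s_0}) \]
for some $j \geq 0$. For any given tail of the word, the shuffle can be chosen so that this tail is a constituent of $\Theta_i^{W_k,V_{k+j}}(\pi_0)$, where $\pi_0$ is a tail of $u$ on $G(W_k)$.
\end{Cor}

\begin{Lem} \label{L:cusp}
If $r>n$ and $\pi$ is irreducible, then $\Theta(\pi)$ has no supercuspidal constituent.
\end{Lem}

\begin{proof}
The supercuspidal part of $\Theta(\pi)$ is a direct summand, so by (T1) it is zero or everything. By (T2) and Prop. \ref{P:jac}, $D_{\nu^{1-s_0}}\Theta(\pi) \neq 0$.
\end{proof}

\subsection{\bf Fourier-Jacobi modules.}
Suppose that $W$ is isotropic and $r \geq n-2$. Write $W = W' \oplus W_1$ with $W'$ a hyperbolic plane, and put $V' = V_{n-2}$.

\begin{Lem} \label{L:FJ}
There is an exact functor $\FJ$, from smooth representations of $H$ to those of $G(V')$, such that
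\[ \FJ(\Theta_i(X)) \cong \Theta_i^{W',V'}(X|_{G(W')}), \]
and such that $G(V')$ acts trivially on $\FJ(\omega_{W_1,V})$.
\end{Lem}

\begin{proof}
Let $N$ be the unipotent radical of $P_{n-2}$. Let $Z \subset N$ be the subgroup acting trivially on the orthogonal complement of the isotropic subspace which defines $P_{n-2}$. In the mixed model $\omega = S(W^{n-2}) \otimes \omega_{W,V'}$, the group $Z$ acts at $x \in W^{n-2}$ by a character which records the Gram matrix of $x$. Let $\psi_0$ be the character attached to a basis $x_0$ of $W_1$.

For a smooth representation $\Sigma$ of $H$, the group $N$ acts on $\Sigma_{Z,\psi_0}$ through the Heisenberg group of $W_1 \otimes V'$. By the Stone-von Neumann theorem,
\[ \Sigma_{Z,\psi_0} = \omega_{W_1,V'} \otimes \FJ(\Sigma) \]
as representations of $G(V') \ltimes N$, with $N$ acting trivially on the second factor. This defines an exact functor which commutes with direct sums.

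For $\Sigma = \omega$, taking coinvariants amounts to restricting functions to the tuples with the Gram matrix of $x_0$. By Witt's theorem, these form the orbit $G/G(W')$. On the fiber $\omega_{W_1,V'} \otimes \omega_{W',V'}$ at $x_0$, the group $N$ acts through the first factor. Hence $\FJ(\omega) = \ind_{G(W')}^G \omega_{W',V'}$, and Shapiro's lemma gives the first claim. The same computation with $W'$ replaced by $0$ gives the second.
\end{proof}

\section{\bf The Main Results}

\begin{Thm} \label{T:hol}
Suppose that $s_0 \geq 1$.

\noindent (i) Let $\pi$ be irreducible, with $L(s,\pi)$ holomorphic at $s_0$. Then $\Ext^i_G(\omega,\pi) = 0$ for all $i>0$, and $\Theta(\pi)$ is irreducible or zero.

\noindent (ii) For every standard module $\Delta$ as in (\ref{E:std}), we have $\Theta_i(\Delta) = 0$ for $i>0$, and
\[ \Theta_0(\Delta) \cong \delta_1 \times \dots \times \delta_t \rtimes \theta(\tau). \]
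Here $\theta(\tau)$ is the lift to $G(V_k)$, if $\tau$ is a representation of $G(W_k)$.
\end{Thm}

\begin{Thm} \label{T:proj}
Suppose that $W$ is isotropic. Then $\omega$ is a projective smooth representation of $G$ if and only if $r \geq n-1$.
\end{Thm}

\begin{Thm} \label{T:pole}
(i) Suppose that $s_0 \geq 1$ and $r \geq n-1$. If $\pi$ is irreducible and $L(s,\pi)$ has a pole at $s_0$, then $\Theta(\pi)$ has length at least two.

\noindent (ii) For $(G,H) = (\OO_{4,4},\Sp_8)$ and $\pi = J([\nu^2,\nu],[\nu,\nu^0];\one)$, the function $L(s,\pi)$ has a pole at $s_0 = 1$, but $\Theta(\pi)$ is irreducible.
\end{Thm}

The first two theorems have the following immediate consequence.

\begin{Cor} \label{C:char}
Suppose that $s_0 \geq 1$. Write $[\pi] = \sum_{\Delta} m_{\Delta}[\Delta]$ in the Grothendieck group, in terms of standard modules. Then
\[ \sum_i (-1)^i [\Theta_i(\pi)] = \sum_{\Delta} m_{\Delta} [\delta_1 \times \dots \times \delta_t \rtimes \theta(\tau)]. \]
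The left side equals $[\Theta(\pi)]$ if $r \geq n-1$, or if $L(s,\pi)$ is holomorphic at $s_0$.
\end{Cor}

\section{\bf Proof of Theorem \ref{T:hol}}

Part (ii) follows from (i), applied to $\tau$, and Prop. \ref{P:ind}(i). We prove (i) by induction on $n$, for all $V$ with $s_0 \geq 1$ at once. We say {\em regular} for $s_0$-regular. By Lemma \ref{L:reg}(iii), the hypothesis is that $\pi$ is regular. The supercuspidal case is known.

A non-supercuspidal regular $\pi$ has an embedding $\pi \hookrightarrow A = \delta \rtimes \pi_0$, with $\pi_0$ an irreducible representation of some $G(W_k)$, of one of four kinds.
\begin{itemize}
\item[(a)] $\pi$ is non-tempered, $\delta = \delta_1^{\vee}$ and $\pi_0 = J(\delta_2,\dots,\delta_t;\tau)$.
\item[(b)] $\pi$ is a direct summand of $A$, with $\delta$ a unitary segment and $\pi_0$ tempered.
\item[(c)] $\pi$ is a discrete series representation, $\delta$ is supercuspidal, $e(\delta)>0$ and $\delta \neq \nu^{s_0}$.
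\item[(d)] $\pi$ is a discrete series representation and $\delta = \nu^{s_0}$.
\end{itemize}
In (a) and (b), $\pi_0$ is regular by Lemma \ref{L:reg}. In (c) and (d), putting $\delta$ in front of a word of $\pi_0$ gives a word of $\pi$. Since $e(\delta)>0$, it follows that $\pi_0$ is $s$-regular for every $s \geq 1$.

By induction, $\sigma_0 = \Theta_0^{W_k,V_k}(\pi_0)$ is irreducible or zero, and Prop. \ref{P:ind}(i) gives
\[ \Theta_0(A) = \delta \rtimes \sigma_0, \qquad \Theta_i(A) = 0 \quad (i>0). \]
Put $A' = \delta^{\vee} \rtimes \pi_0$. It has the same constituents as $A$, and it has $\pi$ as a quotient. In cases (a)--(c), $A$ is regular by Lemma \ref{L:reg}(ii), and $\Theta_0(A') = \delta^{\vee} \rtimes \sigma_0$.

Consider case (d). By Casselman's criterion for $\pi$, the representation $\pi_0$ has no first letter $\nu^{-x}$ with $x \geq s_0$. So the only constituent of $R_{Q_1}(A')$ with such a letter is $\nu^{-s_0} \boxtimes \pi_0$, and it occurs once. By Lemma \ref{L:reg}(iii), the socle $L$ of $A'$ is irreducible and $A'/L$ is regular.

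We may also apply the induction hypothesis to $\pi_0$ for the pair $(W_1,V)$, whose invariant is $s_0+1$. Thus $\sigma^+ = \Theta_0^{W_1,V}(\pi_0)$ is irreducible or zero, and the higher lifts of $\pi_0$ vanish. Prop. \ref{P:ind}(ii) now gives
\begin{equation} \label{E:d}
\begin{gathered}
\Theta_j(A') = 0 \quad (j \geq 2), \qquad \Theta_1(A') \subset \sigma^+, \\
\delta^{\vee} \rtimes \sigma_0 \to \Theta_0(A') \to \sigma^+ \to 0 \quad \text{is exact}.
\end{gathered}
\end{equation}

\vskip 5pt
\noindent{\bf \underline{Vanishing}}
\vskip 5pt

Let $i \geq 1$, and suppose that $\Theta_j$ vanishes on regular representations for all $j>i$. Since $\Theta_i(A) = 0$, the module $\Theta_i(\pi)$ is a quotient of $\Theta_{i+1}(A/\pi)$. In cases (a)--(c), the latter is zero. In case (d), it suffices to show that $\Theta_{i+1}(L) = 0$. This follows from (\ref{E:d}) and the exact sequence
\[ \Theta_{i+2}(A'/L) \longrightarrow \Theta_{i+1}(L) \longrightarrow \Theta_{i+1}(A'). \]
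By descending induction, $\Theta_i$ vanishes on regular representations for all $i>0$.

\vskip 5pt
\noindent{\bf \underline{Irreducibility}}
\vskip 5pt

In cases (a) and (c), $\Theta(\pi)$ is now a submodule of $\delta \rtimes \sigma_0$ and a quotient of $\delta^{\vee} \rtimes \sigma_0$, so Lemma \ref{L:socle}(ii) applies. In case (b), $\Theta(\pi)$ is a summand of $\delta \rtimes \sigma_0$, which is unitary by (T3). So $\Theta(\pi)$ is semisimple, and we conclude by (T1).

In case (d), we have $\Theta_1(L) \cong \Theta_1(A') \subset \sigma^+$. Hence $\Theta_1(A/\pi)$, and therefore the kernel of $\Theta(\pi) \to \delta \rtimes \sigma_0$, is zero or isomorphic to $\sigma^+$. If $\sigma_0 = 0$, we are done.

If $\sigma_0 \neq 0$, Prop. \ref{P:jac} for $(W_1,V)$ shows that $\sigma^+$ has the first letter $\nu^{-s_0}$. On the other hand, $D_{\nu^{-s_0}}\Theta(\pi) = 0$, since $D_{\nu^{-s_0}}\pi = 0$. So $\sigma^+$ is not a constituent of $\Theta(\pi)$. It follows that $\Theta(\pi)$ embeds in $\delta \rtimes \sigma_0$ and, by (\ref{E:d}), is a quotient of $\delta^{\vee} \rtimes \sigma_0$. Lemma \ref{L:socle}(ii) completes the proof. \qed

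\vskip 5pt
We record a consequence, whose assertion about small theta lifts is well known \cite{BH}.

\begin{Cor} \label{C:std}
Let $s_0 = 1$, and let $\pi$ be the Langlands quotient of $\Delta$. If $\theta(\tau) = 0$, then $\Theta(\pi) = 0$. Otherwise $\Theta_0(\Delta)$ is a standard module and $\Theta(\pi)$ is a nonzero quotient of it.
\end{Cor}

\begin{proof}
By Cor. \ref{C:shuffle} and Casselman's criterion, $\theta(\tau)$ is tempered. The other constituents of $\Delta$ have strictly smaller Langlands exponents, and their lifts are quotients of standard modules with those exponents. These lifts cannot contain the Langlands quotient of $\Theta_0(\Delta)$.
\end{proof}

\section{\bf Proof of Theorem \ref{T:proj}}

\noindent{\bf \underline{Vanishing for $r \geq n-1$}}
\vskip 5pt

We show, by induction on $n$, that $\Theta_i$ vanishes on irreducible representations for $i>0$. This is clear if $W$ is anisotropic. The pairs $(W_k,V_k)$ for $k \geq 1$, $(W_1,V)$ and $(W_1,V_2)$ all satisfy the hypothesis on the Witt index.

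Suppose that $\Theta_i(\pi) \neq 0$, where $i \geq 1$ is as large as possible over all irreducible $\pi$. Then $\Theta_i$ is left exact on representations of finite length, and $\pi$ is not supercuspidal. For any first letter $\rho$ of $\pi$, we get $\Theta_i(\pi) \subset \Theta_i(\rho \rtimes \pi_0)$ with $\pi_0$ irreducible. Prop. \ref{P:ind} and the induction hypothesis then show that
\begin{itemize}
\item[(1)] the only first letter of $\pi$ is $\nu^{-s_0}$;
\item[(2)] $i=1$ and $\Theta_1(\pi) \subset \Theta_0^{W_1,V}(\pi_0)$.
\end{itemize}

Choose a word $w$ of $\Theta_1(\pi)$ with a supercuspidal tail. We apply Cor. \ref{C:shuffle} to $w$ in two ways.

First apply it to $\Theta_0^{W_1,V}(\pi_0)$. Here the inserted letters begin with $\nu^{-s_0}$. If none were inserted, the supercuspidal tail would occur in a theta lift for some pair $(W_{k+1},V_k)$. This contradicts Lemma \ref{L:cusp}, because $r-k > n-2k-2$. Hence $w$ contains $\nu^{-s_0}$.

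Now apply it to $\Theta_1(\pi)$. The inserted letters are $\nu^{1-s_0},\nu^{2-s_0},\dots$, so some letter of $w$ comes from $\pi$. By (1), the first such letter is $\nu^{-s_0}$. Thus $w$ begins with
\[ (\nu^{1-s_0},\dots,\nu^{j-s_0},\nu^{-s_0}), \qquad j \geq 0. \]
The letter $\nu^{-s_0}$ can be moved past $\nu^{a-s_0}$ for $a \geq 2$. So $\Theta_1(\pi)$ has one of the words $(\nu^{-s_0})$ or $(\nu^{1-s_0},\nu^{-s_0})$. By Cor. \ref{C:shuffle} and (1), $\Theta_1^{W_1,V_1}$ or $\Theta_1^{W_1,V_2}$ is nonzero on some irreducible representation. This contradicts the induction hypothesis.

\vskip 5pt
\noindent{\bf \underline{Projectivity}}
\vskip 5pt

Call a representation locally finitely generated if each of its Bernstein components is finitely generated. Such a representation is projective if its higher Ext groups with all irreducible representations vanish \cite[Thm. A.1]{CS}. Now $\omega$ is a direct sum of summands of the modules $\omega^K$, for compact open $K \subset H$. It therefore suffices to show that $\omega^K$ is locally finitely generated.

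We do this for all pairs, by induction on $n$. The supercuspidal components are finitely generated by (T1). Each $(J^a)^K$ is a finite sum of direct summands of modules parabolically induced from a character times $S(\GL_a)^{K'} \otimes \omega_{W_k,V_a}^{K''}$, with $K'$ and $K''$ compact open. So every $R_{Q_k}(\omega^K)$ is locally finitely generated. A non-supercuspidal component of $\omega^K$ then has a finitely generated submodule with the same Jacquet modules along all $Q_k$. This submodule must be the whole component.

\vskip 5pt
\noindent{\bf \underline{Non-projectivity for $r \leq n-2$}}
\vskip 5pt

The tensor product of a projective representation with any smooth representation is projective. Hence, if $\omega_{W,V}$ is projective, so is $\omega_{W,V \oplus V''} = \omega_{W,V} \otimes \omega_{W,V''}$. Every anisotropic quadratic space embeds in the norm form $D$ of the quaternion division algebra. So we may assume that $r = n-2$, and that $V' = D$ if $V$ is quadratic. We apply Lemma \ref{L:FJ}.

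If $W$ is symplectic, $\omega_{W',D}$ has the Steinberg representation $\st$ of $\SL_2$ as a summand, namely the lift of the trivial representation of $\OO(D)$. Thus
\[ \FJ(\Theta_1(\one)) \supset H_1(\SL_2,\st) \neq 0. \]
If $W$ is quadratic, then $V'=0$ and
\[ \FJ(\Theta_1(\one \oplus \det)) = H_1(\OO_{1,1},\one \oplus \det) = H_1(F^{\times},\mathbb{C}) \neq 0. \]
In both cases, $\omega$ is not projective. \qed

\section{\bf Proof of Theorem \ref{T:pole}}

\noindent (i) We use induction on $n$. By Lemma \ref{L:reg}(iii), $\pi$ has a first letter $\rho = \nu^{-x}$ with $x \geq s_0$. Let $k \geq 1$ be maximal with $D_{\rho}^k\pi \neq 0$, and write $\pi \hookrightarrow \rho^{\times k} \rtimes \pi_1$ with $\pi_1$ irreducible. Put $\sigma = \Theta(\pi)$ and $\sigma_1 = \Theta_0^{W_k,V_k}(\pi_1)$. By Prop. \ref{P:jac} and Thm. \ref{T:proj},
\[ [D_{\rho}^k\sigma] = k! \cdot [\sigma_1] \quad \text{and} \quad D_{\rho}^{k+1}\sigma = 0. \]
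Since $r-k \geq n-2k$, (T2) shows that $\sigma_1 \neq 0$, so $\sigma \neq 0$.

Suppose that $\sigma$ is irreducible. Then so is $\sigma_1$, by Lemma \ref{L:socle}(i), and hence $\pi_1$ is regular by induction. If $x>s_0$, Lemma \ref{L:reg}(ii) would make $\pi$ regular. Therefore $\rho = \nu^{-s_0}$.

Put $\Sigma = \Theta_0^{W_1,V}(D_{\rho}\pi)$. Prop. \ref{P:jac} for $(W_1,V)$ gives a surjection
\[ D_{\rho}\Sigma \twoheadrightarrow \Theta_0^{W_1,V_1}(D_{\rho}\pi) = D_{\rho}\sigma. \]
So $\sigma_1$ occurs in $D_{\rho}^k\Sigma$. Also $D_{\rho}^{k+1}\Sigma = 0$ by Cor. \ref{C:shuffle}, since only one inserted letter equals $\rho$. By Lemma \ref{L:socle}(i), $\sigma$ is a constituent of $\Sigma$. It is thus a subquotient of a direct sum of copies of $\omega_{W_1,V}$. By Lemma \ref{L:FJ}, $G(V')$ acts trivially on
\[ \FJ(\sigma) = \Theta_0^{W',V'}(\pi|_{G(W')}). \]

We show that this is impossible. Take $Q_1$ to be the stabilizer of an isotropic line in $W'$. As $\pi$ has the first letter $\nu^{-s_0}$, comparison of the modulus characters of $Q_1$ and $Q_1 \cap G(W')$ gives a nonzero map
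\[ \pi|_{G(W')} \longrightarrow I' = \nu^{-s'} \rtimes \one, \qquad s' = s_0+1-\tfrac{n}{2} = s_0(W',V'). \]
If $Y$ is its image, then $\Theta_0^{W',V'}(Y)$ is a quotient of $\FJ(\sigma)$. Since $r \geq n-1$, the space $V'$ is isotropic, so $\Theta_0^{W',V'}$ is exact by Thm. \ref{T:proj}. By Prop. \ref{P:ind}(ii), $\Theta_0^{W',V'}(I')$ has the same constituents as the representation $\nu^{-s'} \rtimes \one$ of $G(V')$. These are not all trivial, so $Y \neq I'$, and $I'$ is reducible.

If $G(W') = \OO_{1,1}$, then $s' \geq 1$ and $I'$ is irreducible. So $G(W') = \SL_2$. If $s'=0$, then $V'$ is a hyperbolic plane and $\chi_V = 1$, so $I'$ is again irreducible. The only case left is $s'=1$ and $\chi_V=1$, with $V'$ split of dimension $4$ and $Y = \one$. On $\SO_{2,2}$, the representation $\nu^{-1} \rtimes \one$ has the constituents $\one$, $\one \boxtimes \st$, $\st \boxtimes \one$ and $\st \boxtimes \st$. The Steinberg representation of $\SL_2$ lifts to the last of these. Hence $\Theta_0^{W',V'}(Y)$ has nontrivial constituents. This contradiction proves (i).

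\vskip 5pt
\noindent (ii) There is a pole because $[\nu^2,\nu]$ ends at $\nu$. We write words by their exponents. First, $\pi \hookrightarrow \lambda \rtimes \one$, where $\lambda$ is the socle of $[\nu^{-1},\nu^{-2}] \times [\nu^0,\nu^{-1}]$. The other constituent of this product is $[\nu^0,\nu^{-2}] \times \nu^{-1}$. So the words of $\lambda$ of full length are $(-1,-2,0,-1)$ and $(-1,0,-2,-1)$, and the first letters of $\pi$ lie in $\{-1,1\}$.

Secondly, $\pi \hookrightarrow [\nu^{-1},\nu^{-2}] \rtimes \pi_0$ with $\pi_0 = J([\nu,\nu^0];\one)$. The restriction of $\pi_0$ to $\SO_{2,2}$ is $(\st \boxtimes \one) \oplus (\one \boxtimes \st)$, whose only first letter is $0$. So the first letters of $\pi$ lie in $\{-1,2,0\}$. Hence the only first letter of $\pi$ is $\nu^{-1}$.

The second embedding also shows that the constituents of $D_{\nu^{-1}}\pi$ occur in $\nu^{-2} \rtimes \pi_0$. This representation is regular and does not have the first letter $\nu^{-1}$. By Lemma \ref{L:socle}(i), $D_{\nu^{-1}}\pi$ is irreducible. By Prop. \ref{P:jac} and Thm. \ref{T:hol}, $D_{\nu^{-1}}\Theta(\pi)$ has length at most one.

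Next, $\Theta_0^{W,V_1}(\pi) = 0$. Indeed, by Cor. \ref{C:std}, the tempered part of a lift from $\Sp_6$ to $\OO_{4,4}$ lives on a nonzero quadratic space, whereas that of $\pi$ does not. Prop. \ref{P:jac} now shows that $D_{\rho}\Theta(\pi) = 0$ for all $\rho \neq \nu^{-1}$. By Cor. \ref{C:std}, $\Theta(\pi)$ is nonzero and has no supercuspidal constituent. Each of its constituents therefore contributes to $D_{\nu^{-1}}\Theta(\pi)$, so there is exactly one. \qed

\section{\bf Proof of Theorem \ref{T:GSp4}} \label{S:GSp4}

Here $s_0 = 1$. For a representation $X$ of $\GSp_4$ or $\GSO_{2,2}$ with central character $\omega_X$, let $\Theta_i(X)$ be the homology of that group with coefficients in $\Omega \otimes X \otimes (\omega_X^{-1} \circ \mathrm{sim})$. For irreducible $\pi$, we have $\pi \otimes (\omega_{\pi}^{-1} \circ \mathrm{sim}) \cong \pi^{\vee}$. So $\Theta_0(\pi) = \Theta(\pi)$, and $\Ext^i(\Omega,\pi)$ is dual to $\Theta_i(\pi)$.

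As a representation of the first group, $\Omega$ is compactly induced from $\omega$. By Shapiro's lemma, $\Theta_i(X)$ restricts to the isometry lift of $X|_{\Sp_4}$, resp. of $\Ind_{\SO_{2,2}}^{\OO_{2,2}} X$. By Thm. \ref{T:proj}, $\Omega$ is projective over $\GSp_4$ for the pair $(\GSp_4,\GSO_{3,3})$.

If $L(s,\pi,std)$ is holomorphic at $1$, Thm. \ref{T:hol} shows that $\Theta_i(\pi) = 0$ for $i>0$, and that $\Theta(\pi)$ is semisimple on the isometry group. Hence $\Theta(\pi) = \theta(\pi)$. It remains to treat those $\pi$ whose Langlands data contain $\nu$ or $[\nu^2,\nu] = \nu^{3/2}\st$.

We write $\chi \rtimes \tau$, $\tau \rtimes \mu$ and $\chi_1 \times \chi_2 \rtimes \mu$ for the representations of $\GSp_4$ induced from the Klingen, Siegel and Borel subgroups. Let $\st$ and $\one$ be the Steinberg and trivial representations of $\GL_2$, and put $I = \nu^{1/2} \times \nu^{-1/2}$. We need the following facts \cite[\S 2.2]{RS}.
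\begin{itemize}
\item $\nu \rtimes \tau$ is irreducible for $\tau$ in the discrete series. So are $\chi \rtimes \st$ and $\chi \rtimes \one$, for $\chi \neq 1,\nu^{\pm 2}$.
\item $\nu^2 \times \nu \rtimes \nu^{-3/2}$ has length four. Its submodules $\nu^{3/2}\st \rtimes \nu^{-3/2}$ and $\nu^2 \rtimes \nu^{-1}\st$ have length two, and they meet in the Steinberg representation.
\item $\nu^{1/2}\one \rtimes \nu^{-1/2}$ has two constituents: $J(\nu \times 1 \rtimes \nu^{-1/2})$, and the non-generic tempered representation $\pi_{ng}(\st)$.
\end{itemize}
Kudla's filtration is equivariant for the similitude groups \cite[Appendix]{GT}. So Prop. \ref{P:ind}(i) holds for them, with the twists computed in \cite[\S\S 10--11]{GT}.

\vskip 5pt
\noindent{\bf \underline{Lifts from $\GSp_4$}}
\vskip 5pt

We view representations of $\GSO_{3,3}$ as representations of $\GL_4 \times \GL_1$, and omit the character of $\GL_1$, which is $\omega_{\pi}$. For $\tau$ in the discrete series and non-negative exponents, we obtain
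\begin{align*}
\Theta_0(\chi \rtimes \tau) &= \chi\tau \times \tau, \\
\Theta_0(\tau \rtimes \mu) &= \mu \cdot (\omega_{\tau} \times \tau \times 1), \\
\Theta_0(\chi_1 \times \chi_2 \rtimes \mu) &= \mu \cdot (\chi_1\chi_2 \times \chi_1 \times \chi_2 \times 1).
\end{align*}
The functor $\Theta_0$ is exact. A standard module of $\GL_4$ has an irreducible socle, which is its unique generic constituent. So each embedding into such a module below is unique up to a scalar.

Up to twist, a representation with a pole is the Langlands quotient of $\nu \rtimes \tau$, or of $\nu^{3/2}\st \rtimes \nu^{-3/2}$, or of a principal series with characters $\nu$ and $\chi$, where $e(\chi) \geq 0$. The first case is row (a) of Table 1. The second is row (d), since the Steinberg representation lifts to that of $\GL_4$ \cite[Thm. 8.3(v)]{GT}. The third case divides as follows.
\begin{itemize}
\item If $\chi \neq 1,\nu^2$, then $\pi = (\chi \rtimes I)/(\chi \rtimes \st)$, which gives row (b). The lift has a filtration with quotients $\chi\one \times \one$, $\chi\st \times \one$ and $\chi\one \times \st$. These are irreducible, except that the first has length two when $\chi = \nu$.
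\item If $\chi = 1$, we use $\Theta(\pi_{ng}(\st)) = 0$ \cite[Thm. 8.3(i)]{GT}. Thus $\Theta(\pi)$ is the lift of
\[ \nu^{1/2}\one \rtimes \nu^{-1/2} = (\nu \times 1 \rtimes \nu^{-1/2})/(\nu^{1/2}\st \rtimes \nu^{-1/2}). \]
This gives row (c), with constituents $\one \times \one$ and $\st \times \one$.
\item If $\chi = \nu^2$, then $\pi$ is trivial. It is the quotient of $\nu^2 \times \nu \rtimes \nu^{-3/2}$ by the sum of the two submodules above, which gives row (e). The principal series of $\GL_4$ has length $8$. The lifts of the two submodules have lengths $4$ and $2$, and they share one constituent.
\end{itemize}

\vskip 5pt
\noindent{\bf \underline{Lifts from $\GSO_{2,2}$}}
\vskip 5pt

By \cite[Lemma 6.1]{GT}, the representation $X = (\chi_1 \times \chi_2) \boxtimes \tau$ is induced from $\tau\chi_2^{-1} \boxtimes \chi_2$ on a Siegel parabolic subgroup. If neither $\nu^{-1}$ nor $\nu^{-2}$ is a first letter of $\tau\chi_2^{-1}$, Prop. \ref{P:ind}(i) gives
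\begin{equation} \label{E:GSO}
\Theta_0(X) = \tau\chi_2^{-1} \rtimes \chi_2, \qquad \Theta_i(X) = 0 \quad (i>0).
\end{equation}
Up to twisting and exchanging the two factors, the standard module of a representation with a pole has this form. In it, $\tau\chi_2^{-1}$ is either $\nu^{3/2}\st$ or a principal series with characters $\nu$ and $\chi$, where $e(\chi) \geq 0$. The first possibility is row (a) of Table 2. The second gives rows (b), (c) and (d), according as $\chi \neq 1,\nu^2$, or $\chi = \nu^2$, or $\chi = 1$. In rows (a)--(c), formula (\ref{E:GSO}) applies to $\pi$ itself.

For row (d), use the exact sequence
\[ 0 \longrightarrow \st \boxtimes \one \longrightarrow I \boxtimes \one \longrightarrow \one \boxtimes \one \longrightarrow 0. \]
By (\ref{E:GSO}), the middle term lifts to $\nu^{1/2}\one \rtimes \nu^{-1/2}$ and has no higher lifts. The first term has no pole, so it has no higher lifts either. Its big theta lift is $J(\nu^{1/2}\st \rtimes \nu^{-1/2})$, by \cite[Thm. 8.2(v)]{GT}. This is not a constituent of $\nu^{1/2}\one \rtimes \nu^{-1/2}$, so the map between the two lifts is zero. Hence
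\[ \Theta_0(\one \boxtimes \one) = \nu^{1/2}\one \rtimes \nu^{-1/2}, \qquad \Theta_1(\one \boxtimes \one) = J(\nu^{1/2}\st \rtimes \nu^{-1/2}), \]
and $\Theta_i(\one \boxtimes \one) = 0$ for $i \geq 2$.

Every lift in the two tables is reducible, so Thm. \ref{T:GSp4} is proved. \qed

\vskip 5pt
\noindent{\bf Remark:} Rows (b) and (e) of Table 1 show that \cite[Prop. 11.4]{GT} needs modification when $\tau$ is one-dimensional. The big theta lift of $\tau$ to $\GSO_{2,2}$ then has length three, and it must replace $\tau \boxtimes \tau$. The small theta lifts in \cite{GT} are unaffected.

\section{\bf Tables of Big Theta Lifts} \label{S:tables}

The tables list all reducible big theta lifts, up to twisting by a character and, in Table 2, exchanging the two factors. The notation is that of Section \ref{S:GSp4}. In both tables, $\chi \neq 1,\nu^2$ and $e(\chi) \geq 0$. For every other $\pi$, we have $\Theta(\pi) = \theta(\pi)$, which is given in \cite[\S 14]{GT}.

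\vskip 10pt
\centerline{{\sc Table 1.} Reducible lifts from $\GSp_4$ to $\GSO_{3,3}$}
\[ \renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c|c|c|} \hline
 & \pi & \Theta(\pi) & \text{length} \\ \hline\hline
\text{a} & \nu \rtimes \tau, \ \tau \text{ discrete} & \nu\tau \times \tau & 2 \\ \hline
\text{b} & \chi \rtimes \one & (\chi I \times I)/(\chi\st \times \st) & 3 \ (4 \text{ if } \chi = \nu) \\ \hline
\text{c} & J(\nu \times 1 \rtimes \nu^{-1/2}) & \nu^{1/2} \times \one \times \nu^{-1/2} & 2 \\ \hline
\text{d} & J(\nu^{3/2}\st \rtimes \nu^{-3/2}) & (\nu^{3/2} \times \st \times \nu^{-3/2})/St_{\GL_4} & 3 \\ \hline
\text{e} & \text{trivial} & \dfrac{\nu I \times \nu^{-1}I}{(\nu^{3/2} \times \st \times \nu^{-3/2}) + (\nu\,\st \times \nu^{-1}\st)} & 3 \\[8pt] \hline
\end{array} \]

\vskip 10pt
\centerline{{\sc Table 2.} Reducible lifts from $\GSO_{2,2}$ to $\GSp_4$}
\[ \renewcommand{\arraystretch}{1.6}
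\begin{array}{|c|c|c|c|c|} \hline
 & \pi & \Theta(\pi) & \text{length} & \Theta_1(\pi) \\ \hline\hline
\text{a} & (\nu^{3/2} \times \nu^{-3/2}) \boxtimes \st & \nu^{3/2}\st \rtimes \nu^{-3/2} & 2 & 0 \\ \hline
\text{b} & (\chi\nu \times 1) \boxtimes (\chi \times \nu) & \chi \times \nu \rtimes 1 & 2 & 0 \\ \hline
\text{c} & (\nu^{3/2} \times \nu^{-3/2}) \boxtimes \one & \nu^{3/2}\one \rtimes \nu^{-3/2} & 2 & 0 \\ \hline
\text{d} & \one \boxtimes \one & \nu^{1/2}\one \rtimes \nu^{-1/2} & 2 & J(\nu^{1/2}\st \rtimes \nu^{-1/2}) \\ \hline
\end{array} \]

\end{document}
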